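\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lra}{\longrightarrow}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[On the number of complements]{On the Number of Complements to an Almost Complete Tilting Module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Happel, in its amended form, bounds by $2n$ the number of complements to an almost complete tilting module over an algebra with $n$ simple modules. We show that no function of $n$ is a bound, even if only modules with finitely many complements are considered: over any field, every positive integer occurs as the number of complements for an algebra with two simple modules. The conjecture also fails in finite global dimension, where we obtain $\lfloor (n+1)^2/4\rfloor$ complements to a projective module over a quadratic monomial algebra. For projective modules over these algebras, this order of growth is the largest possible.
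\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the number of ways in which an almost complete tilting module can be completed. Let $A$ be a finite-dimensional algebra over a field $k$, with $n$ simple modules up to isomorphism. A finitely generated $A$-module $T$ is a \emph{tilting module} if $\pd T<\infty$, if $\Ext^i_A(T,T)=0$ for all $i>0$, and if there is an exact sequence $0\to A\to T^0\to\cdots\to T^r\to 0$ with all $T^j$ in $\add T$. Such a module has exactly $n$ non-isomorphic indecomposable summands \cite{Mi}. A summand $M$ of a tilting module is an \emph{almost complete tilting module} if it has $n-1$ of them. A \emph{complement} to $M$ is an indecomposable module $C$ such that $M\oplus C$ is a tilting module. Complements are counted up to isomorphism.

Over a hereditary algebra there are at most two complements \cite{HU1}. In general the complements form a chain, in which neighbours are linked by short exact sequences \cite{CHU,H}. Happel conjectured that their number is at most $2n-1$; see \cite{Ma,C} for accounts of the problem. Mantese \cite{Ma} studied it for projective $M$. The conjectured bound has since been amended to $2n$, and Chang \cite{C} proved the amended conjecture for gentle algebras by means of their surface model.

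The problem is related to the generalized Nakayama conjecture, which is equivalent to the statement that projective almost complete tilting modules have finitely many complements \cite{HU2,BS}. A failure of that conjecture gives infinitely many complements, over an algebra of infinite finitistic dimension. This does not tell how large a \emph{finite} set of complements can be, nor what happens in finite global dimension. We disprove Happel's bound in both situations. In the first one there is no bound at all:

\begin{thm}\label{two}
Let $k$ be any field and let $m\geq 3$. There is a finite-dimensional $k$-algebra with two simple modules whose indecomposable projective-injective module is an almost complete tilting module with exactly $m$ complements.
\end{thm}

The values $m=1,2$ occur for the path algebra of type $A_2$. Hence all positive integers occur for $n=2$, and after adding semisimple factors they occur for every $n\geq2$. The algebras in Theorem \ref{two} are endomorphism algebras of generators over local symmetric algebras, and the main step is to construct these:

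\begin{thm}\label{local}
Let $k$ be any field and let $c\geq 1$. There are a finite-dimensional local symmetric $k$-algebra $\Lambda$ and a cyclic $\Lambda$-module $Y$ with
$$\Ext^i_\Lambda(Y,Y)=0\quad\text{for }0<i<c,\qquad \Ext^c_\Lambda(Y,Y)\neq 0 .$$
\end{thm}

The resolution of $Y$ is given by elements $x_i$ with $x_ix_{i+1}=0$. They arise by twisting square-zero elements with an automorphism, as in the examples of Schulz \cite{S} and Liu and Schulz \cite{LS} over quantum exterior algebras. The cyclic modules in those examples move in families, so they have self-extensions in degree one. We avoid this by starting from a \emph{free product} of square-zero elements. We truncate it along an ideal which is stable under a small space of derivations, and these derivations keep the relevant complexes exact.

Yamagata \cite{Y} conjectured that the dominant dimension of a non-self-injective algebra is bounded by a function of $n$; see \cite{CM} for a study of this question for endomorphism algebras of generators over symmetric algebras. Our examples show that even the finite values are unbounded:

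\begin{cor}\label{dom}
Every integer $d\geq 2$ is the dominant dimension of a finite-dimensional $k$-algebra with two simple modules.
\end{cor}

We then turn to finite global dimension. An algebra $kQ/I$ is \emph{quadratic monomial} if $I$ is generated by paths of length two. This class contains the gentle algebras, but Chang's bound does not extend to it:

\begin{thm}\label{mono}
Let $n\geq 2$.
\begin{itemize}
\item[(1)] There is a finite-dimensional quadratic monomial algebra of finite global dimension, with $n$ simple modules, which has a projective almost complete tilting module with exactly $\lfloor (n+1)^2/4\rfloor$ complements.
\item[(2)] Over any finite-dimensional quadratic monomial algebra with $n$ simple modules, a projective almost complete tilting module has at most $(n+1)^2+2$ complements.
\end{itemize}
\end{thm}

The number in (1) exceeds $2n$ for all $n\geq 7$, and it rules out every linear bound in finite global dimension. We do not decide whether some larger function of $n$ is a bound for all algebras of finite global dimension.

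In section 2 we count the complements to a projective module in terms of a single complex. Section 3 contains the construction of the local algebras, and section 4 deduces Theorem \ref{two} and Corollary \ref{dom}. Section 5 treats monomial algebras and depends only on section 2. Modules are finitely generated right modules unless stated otherwise, and $D=\Hom_k(-,k)$.

\section{Complements to a projective module}

Throughout this section $A$ is a basic algebra, $e$ is a primitive idempotent, $P=eA$ and $M=(1-e)A$. Thus $M$ is an almost complete tilting module and $P$ is a complement. Our goal is to list the other complements. The description is essentially known \cite{CHU,HU2,BS}; we include proofs because we need the exact number.

\subsection{The approximation complex}

\begin{defn}
An \emph{approximation complex} is a complex
$$M^\bullet:\qquad 0\lra M^{-1}\lra M^0\lra M^1\lra\cdots$$
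with $M^{-1}=P$ and $M^i\in\add M$ (possibly zero) for $i\geq 0$, such that
\begin{itemize}
\item[(C1)] all differentials are radical morphisms,
\item[(C2)] the complex $\Hom_A(M^\bullet,M)$ is exact.
\end{itemize}
\end{defn}

One obtains such a complex by taking minimal left $\add M$-approximations and cokernels in turn. Given $M^\bullet$, put $X_0=P$ and $X_i=\Coker(M^{i-2}\to M^{i-1})$ for $i\geq1$. The induced map $f_i\colon X_i\to M^i$ is a left $\add M$-approximation by (C2), and its kernel is $H^{i-1}(M^\bullet)$. We set
$$g=\inf\{\,i\geq 0\mid H^{i-1}(M^\bullet)\neq 0\,\}\in\mathbb{N}\cup\{\infty\}.$$

\begin{rem}\label{minimal}
A morphism from $M^i$ to a module in $\add M$ which vanishes on the image of $M^{i-1}$ factors through $M^{i+1}$ by (C2), so it is radical by (C1). Therefore $f_i$ is left minimal, and $X_{i+1}$ has no non-zero summand in $\add M$.
\end{rem}

\begin{prop}\label{count}
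The complements to $M$ are the modules $X_i$, for the integers $0\leq i\leq g$, and $\pd X_i=i$ for these $i$. In particular, $M$ has exactly $g+1$ complements.
\end{prop}

\begin{proof}
Let $1\leq i\leq g$. By the definition of $g$ and by (C1),
$$0\lra P\lra M^0\lra\cdots\lra M^{i-1}\lra X_i\lra 0$$
is a minimal projective resolution. Hence $\pd X_i=i$, and (C2) gives $\Ext^j_A(X_i,M)=0$ for $j>0$. The sequences $0\to X_l\to M^l\to X_{l+1}\to 0$ with $l<i$ then yield
$$\Ext^j_A(X_i,X_i)\cong\Ext^{j+1}_A(X_i,X_{i-1})\cong\cdots\cong\Ext^{j+i}_A(X_i,X_0)=0$$
for $j>0$. The resolution above is also a coresolution of $P$, so $M\oplus X_i$ is a tilting module.

Since $P$ occurs once in the resolution, it occurs in the minimal resolution of exactly one indecomposable summand of $X_i$. Any other indecomposable summand $Z$ has a finite minimal resolution with terms in $\add M$ and satisfies $\Ext^j_A(Z,M)=0$ for $j>0$. This forces $Z\in\add M$, which Remark \ref{minimal} excludes. So $X_i$ is indecomposable, and it is a complement.
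\medskip

Conversely, let $C$ be a complement and $T=M\oplus C$. The functor $K^b(\add T)\to D^b(A)$ is fully faithful, and $A$ is the image of a complex in non-negative degrees. The same holds for its summand $P$. After deleting contractible summands we get an exact sequence
$$0\lra P\lra T^0\lra\cdots\lra T^r\lra 0$$
with $T^j\in\add T$, $T^r\neq0$ and all maps $T^j\to T^{j+1}$ radical. It stays exact under $\Hom_A(-,M)$, because $\Ext^j_A(T,M)=0$ for $j>0$. If $r=0$ then $C\cong P$. Suppose $r>0$. Since $T^{r-1}\to T^r$ is a radical epimorphism, $T^r$ has no projective summand, so it is a sum of copies of $C$.

Let $Z_j$ be the kernel of the map starting in $T^j$. We show by induction on $j\leq r$ that $j\leq g$ and $Z_j\cong X_j$. This is clear for $j=0$. Assume it for some $j<r$. Following an argument from \cite{AI}, we view a morphism $T^j\to T^r$ as a chain map of degree $r-j$ from the complex $T^j\to\cdots\to T^r$ to itself. As $\Ext_A^{r-j}(X_j,X_j)=0$, this chain map is null-homotopic, so the morphism is radical. Hence $C$ is not a summand of $T^j$, that is, $T^j\in\add M$. Now $Z_j\to T^j$ is a left $\add M$-approximation, and it is left minimal by the argument of Remark \ref{minimal}. It is therefore isomorphic to $f_j$. Thus $f_j$ is injective, so $j+1\leq g$, and $Z_{j+1}\cong X_{j+1}$.

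For $j=r$ we find that $T^r\cong X_r$ is indecomposable, whence $C\cong X_r$.
\end{proof}

\subsection{The grade of the simple module}
The next lemma is needed only for the upper bound in Theorem \ref{mono}.

\begin{lem}\label{grade}
Let $S$ be the top of the left module $Ae$. Then
$$g=\inf\{\,i\geq0\mid \Ext^i_{A^{\rm op}}(S,A)\neq 0\,\}.$$
\end{lem}

\begin{proof}
Call the right-hand side $g'$. Consider the complex of projective left modules $Q_j=\Hom_A(M^{j-1},A)$, $j\geq0$, with homology $H_j$. By (C2) we have $(1-e)H_j=0$, so $S$ is the only possible composition factor of $H_j$. Hence $\Ext^i(H_j,A)=0$ for all $j$ and all $i<g'$. By (C1) the module $H_0$ maps onto $S$. If $g'$ is finite, it follows that $\Ext^{g'}(S,A)$ embeds into $\Ext^{g'}(H_0,A)$, which is thus non-zero. The spectral sequence
$$\Ext^i(H_j,A)\Longrightarrow H^{i+j}(\Hom(Q_\bullet,A))=H^{i+j-1}(M^\bullet)$$
now gives $g=g'$.
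\end{proof}

\section{A local symmetric algebra}

This section is devoted to the proof of Theorem \ref{local}. Fix $c\geq 1$ and put
$$p=c+2,\qquad q=2p+1,\qquad N=p(p+1).$$
Then $N=c^2+5c+6$ and $2c+q=4c+5$, so
\begin{equation}\label{size}
N>2c+q .
\end{equation}
Let $V$ be the $q$-dimensional vector space with basis $\varepsilon_a$ $(a\in\Z/p)$ and $\varepsilon'_b$ $(b\in\Z/(p+1))$. For $i\in\Z/N$ put $v_i=\varepsilon_i+\varepsilon'_i$. By the Chinese remainder theorem these $N$ vectors have different supports, so any two of them are linearly independent. There is an automorphism $s$ of $V$ with $s(v_i)=v_{i+1}$.

\subsection{A truncated free product}
Consider the algebra
$$F=k\langle x_i\mid i\in\Z/N\rangle/(x_i^2\mid i\in\Z/N),$$
graded by $|x_i|=1$. The words without two equal adjacent letters form a basis of $F$. Let $\sigma$ be the automorphism given by $\sigma(x_i)=x_{i+1}$. For $\xi\in DV$ define a linear map $\partial_\xi\colon F\to F$ of degree $-1$ by
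$$\partial_\xi(x_i)=\xi(v_i),\qquad \partial_\xi(uw)=\partial_\xi(u)\,w+(-1)^{|u|}u\,\partial_\xi(w).$$
It is well defined, since the rule sends $x_i^2$ to zero. The square $\partial_\xi^2$ is an ordinary derivation which vanishes on the generators, so $\partial_\xi^2=0$. As $\partial_\xi$ is linear in $\xi$, the exterior algebra of $DV$ acts on $F$. In particular, any product of more than $q$ of the maps $\partial_\xi$ is zero. Define
$$J=\{\,u\in F\mid \partial_{\xi_1}\cdots\partial_{\xi_r}(u)\in F_{>c}\ \text{ for all } r\geq0 \text{ and all }\xi_1,\dots,\xi_r\in DV\,\}.$$

\begin{lem}\label{ideal}
The space $J$ is a graded ideal, it is stable under $\sigma$ and under all $\partial_\xi$, and $F_{>c+q}\subseteq J\subseteq F_{>c}$.
\end{lem}

\begin{proof}
By definition $J$ is graded, stable under the $\partial_\xi$ and contained in $F_{>c}$. It contains $F_{>c+q}$ because only $r\leq q$ has to be considered. An iterated derivative of a product $uw$ of homogeneous elements is a signed sum of products of iterated derivatives of $u$ and $w$. Since $F_{>c}$ is an ideal, so is $J$. Stability under $\sigma$ follows from $\partial_\xi\sigma=\sigma\partial_{\xi\circ s}$.
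\end{proof}

Put $E=F/J$. This is a finite-dimensional graded algebra with $E_t=F_t$ for $t\leq c$ and $E_t=0$ for $t>c+q$. It inherits the automorphism $\sigma$ and the maps $\partial_\xi$.

\begin{lem}\label{E}
Let $u\in E$ be homogeneous and let $i\neq j$ in $\Z/N$.
\begin{itemize}
\item[(1)] If $x_iu=0$ then $u\in x_iE$. If $ux_i=0$ then $u\in Ex_i$.
\item[(2)] If $ux_j\in x_iE$ then $u\in x_iE+Ex_j$.
\item[(3)] If $x_iu=0$ and $u\in Ex_j$ then $u\in x_iEx_j$.
\item[(4)] If $0<|u|<c$ and $ux_0\in x_0E$ then $u\in x_0E+Ex_0$.
\item[(5)] There is $z\in E_c$ with $zx_0\in x_0E$ and $z\notin x_0E+Ex_0$.
\end{itemize}
\end{lem}

\begin{proof}
As $v_i$ and $v_j$ are linearly independent, we can choose $\partial$ and $\partial'$ among the $\partial_\xi$ such that
$$\partial(x_i)=1,\quad \partial(x_j)=0,\qquad\partial'(x_i)=0,\quad\partial'(x_j)=1.$$
Applying $\partial$ to $x_iu=0$ gives $u=x_i\partial(u)$, and applying it to $ux_i=0$ gives $u=\pm\partial(u)x_i$. This proves (1). If moreover $u=wx_j$ in the first case, then $\partial(u)=\partial(w)x_j$, which proves (3). For (2), apply $\partial'$ to an equation $ux_j=x_iw$. The result is
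$$\partial'(u)x_j+(-1)^{|u|}u=-x_i\partial'(w).$$

Statement (4) involves only degrees at most $c$, so we may work in $F$. Write $u=u'+u''$, where $u''\in x_0F+Fx_0$ and $u'$ is a combination of basis words which neither begin nor end with $x_0$. Since $u''x_0\in x_0F$, also $u'x_0\in x_0F$. But appending $x_0$ to the non-empty words in $u'$ gives distinct basis words which do not begin with $x_0$. So $u'=0$.

For (5), use $N-1>q$ to find a non-trivial relation $\sum_{l\neq0}\lambda_lv_l=0$, and put $y=\sum_{l\neq 0}\lambda_lx_l$ and $z=y^c$. At least two coefficients $\lambda_l,\lambda_{l'}$ are non-zero, so the alternating word $x_lx_{l'}x_l\cdots$ of length $c$ occurs in $z$. No word in $z$ contains $x_0$. As $E_c=F_c$, we get $z\notin x_0E+Ex_0$. On the other hand, $\partial_\xi(y)=0$ and hence $\partial_\xi(z)=0$ for all $\xi$. Therefore
$$\partial_\xi\bigl(zx_0-(-1)^cx_0z\bigr)=(-1)^c\xi(v_0)z-(-1)^c\xi(v_0)z=0$$
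in $F$. The element $zx_0-(-1)^cx_0z$ has degree $c+1$, so it lies in $J$. Thus $zx_0\in x_0E$.
\end{proof}

\subsection{The twisted algebra $R$}
Let $R$ be the graded space $E$ with the product
$$u*w=u\,\sigma^{-|u|}(w).$$
This is a twist in the sense of \cite{Z}. It is associative, since both bracketings of $u*w*z$ equal $u\,\sigma^{-|u|}(w)\,\sigma^{-|u|-|w|}(z)$. As $R_0=k$, the algebra $R$ is local. For $u$ of degree $t$ we have
\begin{equation}\label{twist}
x_i*u=x_i\,\sigma^{-1}(u),\qquad u*x_i=u\,x_{i-t}.
\end{equation}
In particular $x_i*x_{i+1}=0$ and $x_i*R=x_iE$, and the degree $t$ part of $R*x_{i-1}$ is $E_{t-1}x_{i-t}$. For a right $R$-module $U$ we may thus define
$$h^i(U)=\{\,u\in U\mid u*x_i=0\,\}\big/\,U*x_{i-1}.$$
We need these spaces for the right module $X=R/(x_0*R)$ and for the dual of the left ideal $K=\{\,u\in R\mid u*x_0=0\,\}$.

\begin{lem}\label{R}
\leavevmode
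\begin{itemize}
\item[(1)] For all $i$, the kernel of $u\mapsto x_i*u$ on $R$ is $x_{i+1}*R$, and the kernel of $u\mapsto u*x_i$ on $R$ is $R*x_{i-1}$.
\item[(2)] $h^i(X)=0$ for $0<i<c$, and $h^c(X)\neq0$.
\item[(3)] $h^i(DK)=0$ for $0<i\leq c$.
\end{itemize}
\end{lem}

\begin{proof}
All maps are homogeneous, so it suffices to consider elements $u$ of a fixed degree $t$, where $0\leq t\leq c+q$.

(1) By \eqref{twist}, $x_i*u=0$ is equivalent to $x_{i+1}u=0$, and $u*x_i=0$ is equivalent to $ux_{i-t}=0$. Now apply Lemma \ref{E}(1).

(2) Let $0<i\leq c$. The degree $t$ part of $h^i(X)$ is
$$\{\,u\in E_t\mid ux_{i-t}\in x_0E\,\}\big/\,(x_0E_{t-1}+E_{t-1}x_{i-t}).$$
If $t\neq i$, then $i-t\not\equiv0\pmod N$ by \eqref{size}, and this space is zero by Lemma \ref{E}(2). It is zero for $t=i<c$ by Lemma \ref{E}(4), and non-zero for $t=i=c$ by Lemma \ref{E}(5).

(3) The space $h^i(DK)$ is dual to the homology of
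$$K\xrightarrow{\ x_i*\ }K\xrightarrow{\ x_{i-1}*\ }K .$$
Let $u\in K$ satisfy $x_{i-1}*u=0$, that is, $x_iu=0$. From $u\in K$ we get $ux_{-t}=0$, so $u\in Ex_{-t}$. Moreover $0<i+t\leq 2c+q<N$, so $i\neq -t$ in $\Z/N$. Lemma \ref{E}(3) gives $u=x_iwx_{-t}$ with $w\in E_{t-2}$. The element $u'=\sigma(w)x_{1-t}$ has degree $t-1$, so $u'*x_0=u'x_{1-t}=0$. Hence $u'\in K$, and $u=x_i*u'$.
\end{proof}

\subsection{The trivial extension}
Let $\Lambda=R\oplus DR$ be the trivial extension of $R$. Thus $DR$ is an ideal of square zero, with bimodule structure $(r\varphi r')(u)=\varphi(r'*u*r)$. The algebra $\Lambda$ is symmetric, and it is local because $R$ is. We regard the $x_i$ as elements of $\Lambda$ and write its product by juxtaposition.
\medskip

\noindent\emph{Proof of Theorem \ref{local}.}
Put $Y=\Lambda/x_0\Lambda$ and consider the complex of left multiplications
\begin{equation}\label{complete}
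\cdots\lra\Lambda\xrightarrow{\ x_1\ }\Lambda\xrightarrow{\ x_0\ }\Lambda\xrightarrow{\ x_{-1}\ }\Lambda\xrightarrow{\ x_{-2}\ }\Lambda\lra\cdots .
\end{equation}
As a complex of vector spaces, it is the direct sum of the complex of left multiplications on $R$ and the dual of the complex of right multiplications on $R$. Both are exact by Lemma \ref{R}(1). The left half of \eqref{complete} is therefore a projective resolution of $Y$, and
$$\Ext^i_\Lambda(Y,Y)\cong h^i(Y)\qquad\text{for }i\geq1,$$
where $Y$ is restricted to $R$. The subspace $x_0DR$ of $DR$ is the annihilator of $K$. Hence $Y\cong X\oplus DK$ as a right $R$-module, and the theorem follows from Lemma \ref{R}(2) and (3).
\hfill$\Box$

\begin{rem}
The ordinary truncation $F/F_{>c}$ would not serve in place of $E$, since its top degree violates Lemma \ref{E}(1). It also matters that $\dim V$ is small compared with $N$. The classes created by the truncation lie in degrees between $c$ and $c+q$, and after the twist these degrees count modulo $N$. Inequality \eqref{size} keeps them, and their duals, out of the range $0<i<c$.
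\end{rem}

\section{Algebras with two simple modules}

We now pass from self-extensions to complements, using the correspondence between generators and their endomorphism algebras as in \cite{Mu}. Let $c\geq1$, $\Lambda$ and $Y$ be as in section 3. The module $Y$ is indecomposable, being cyclic over a local algebra, and it is not projective since $\Ext^c_\Lambda(Y,Y)\neq0$. Put
$$G=\Lambda\oplus Y,\qquad A=\End_\Lambda(G).$$
Then $A$ is basic with two simple modules. The functor $\Hom_\Lambda(G,-)$ is an equivalence from $\add G$ to the category of projective $A$-modules, whose indecomposable objects are
$$M=\Hom_\Lambda(G,\Lambda)\quad\text{and}\quad P=\Hom_\Lambda(G,Y).$$
Since $\Lambda$ is symmetric, $M\cong D\Hom_\Lambda(\Lambda,G)$ is also injective.
\medskip

\noindent\emph{Proof of Theorem \ref{two}.}
Take $c=m-2$. The right half of \eqref{complete} gives an injective resolution
\begin{equation}\label{inj}
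0\lra Y\xrightarrow{\ x_{-1}\ }\Lambda\xrightarrow{\ x_{-2}\ }\Lambda\xrightarrow{\ x_{-3}\ }\cdots
\end{equation}
in which all maps are radical. Applying $\Hom_\Lambda(G,-)$ we get a complex $M^\bullet$ with $M^{-1}=P$ and $M^i=M$ for $i\geq0$, which satisfies (C1). The complex $\Hom_A(M^\bullet,M)$ is isomorphic to the one obtained from \eqref{inj} by applying the exact functor $\Hom_\Lambda(-,\Lambda)$. So (C2) holds too.

By left exactness $H^{-1}(M^\bullet)=H^0(M^\bullet)=0$. In particular $P$ has a radical embedding into $M$, so it is not injective. For $i\geq 1$ we have
$$H^i(M^\bullet)=\Ext^i_\Lambda(G,Y)=\Ext^i_\Lambda(Y,Y).$$
By Theorem \ref{local} the first non-zero cohomology is in degree $c$, so $g=c+1$. Proposition \ref{count} shows that $M$ has exactly $c+2=m$ complements.
\hfill$\Box$
\medskip

The \emph{dominant dimension} of $A$ is the number of consecutive projective terms at the start of the minimal injective resolution of $A_A$.
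\medskip

\noindent\emph{Proof of Corollary \ref{dom}.}
Take $c=d-1$ and keep the notation above. The projective-injective $A$-modules are those in $\add M$. For $i\leq c$ the map $f_i\colon X_i\to M$ is a left minimal monomorphism into an injective module, hence an injective envelope. The left $\add M$-approximation $f_{c+1}$ is not injective, so $X_{c+1}$ embeds into no module in $\add M$. Thus the minimal injective resolution of $A=M\oplus P$ starts with exactly $c+1=d$ projective terms.
\hfill$\Box$

\section{Quadratic monomial algebras}

The purpose of this section is to prove Theorem \ref{mono}. Paths are composed from left to right, so $e_uA$ has a basis consisting of the non-zero paths which start at the vertex $u$.

\subsection{The algebra of a walk}
Fix $b,r\geq1$. On the vertex set $\{1,\dots,b,w_1,\dots,w_r\}$ consider the sequence
$$(u_0,u_1,\dots,u_L)=(1,\dots,b,\,w_1,\ 1,\dots,b,\,w_2,\ \dots,\ 1,\dots,b,\,w_r),$$
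where $L+1=r(b+1)$. Let $Q$ be the quiver with $L$ distinct arrows $a_i\colon u_{i-1}\to u_i$, one for each step of the walk. We define
$$A(b,r)=kQ/(a_1a_2,\ a_2a_3,\ \dots,\ a_{L-1}a_L).$$

\begin{prop}\label{walk}
The algebra $A=A(b,r)$ is finite-dimensional and has global dimension $L$. The module $M=(1-e_{w_r})A$ has exactly $r(b+1)$ complements.
\end{prop}

\begin{proof}
Exactly one arrow ends at $w_j$, at most one starts there, and their product is zero. So no $w_j$ is an interior vertex of a non-zero path. All other arrows go from $l$ to $l+1$. Hence non-zero paths have length at most $b+1$, and $A$ is finite-dimensional.

Let $\pi$ be a non-zero path starting at $u_i$. Then $a_i\pi=0$ if and only if $i<L$ and $\pi$ begins with $a_{i+1}$. Thus the complex of left multiplications
$$M^\bullet:\qquad 0\lra e_{u_L}A\xrightarrow{\ a_L\ }e_{u_{L-1}}A\lra\cdots\lra e_{u_1}A\xrightarrow{\ a_1\ }e_{u_0}A\lra0$$
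is exact except at $e_{u_0}A$, and its differentials are radical. It follows that $\pd a_iA=L-i$. The radical of $A$ is the direct sum of the modules $a_iA$, so the global dimension is $L$.

Place $P=e_{u_L}A$ in degree $-1$. The walk visits $w_r$ only at its end, so all other terms lie in $\add M$. The complex $\Hom_A(M^\bullet,M)$ is the complex of right multiplications
$$0\lra Me_{u_0}\xrightarrow{\ a_1\ }Me_{u_1}\lra\cdots\lra Me_{u_{L-1}}\xrightarrow{\ a_L\ }Me_{u_L}\lra0 .$$
A non-zero path $\pi$ ending at $u_{i-1}$ satisfies $\pi a_i=0$ if and only if $i>1$ and $\pi$ ends with $a_{i-1}$. This gives exactness at all terms but the last. The last map is onto, because every path from another vertex to $w_r$ ends with $a_L$. So $M^\bullet$ is an approximation complex. Its only cohomology is in degree $L-1$, hence $g=L$, and Proposition \ref{count} applies.
\end{proof}

\begin{example}
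For $b=3$ and $r=4$, write $4,5,6,7$ for $w_1,\dots,w_4$. The walk is
$$1,2,3,4,\ 1,2,3,5,\ 1,2,3,6,\ 1,2,3,7 .$$
The algebra has $7$ simple modules, $15$ arrows and $14$ relations. The module $(1-e_7)A$ has $16>2\cdot7$ complements, namely $a_{15}A\cong e_7A$, $a_{14}A,\dots,a_1A$ and $e_1A/a_1A$. Their projective dimensions are $0,1,\dots,15$.
\end{example}

\subsection{An upper bound}

\begin{lem}\label{bound}
Let $A=kQ/I$ be a finite-dimensional quadratic monomial algebra with $n$ simple modules, and let $S$ be one of them. If $\Ext^g_A(S,A)\neq0$ and $\Ext^i_A(S,A)=0$ for $i<g$, then $g\leq n^2+2n+2$.
\end{lem}

\begin{proof}
We may assume $g\geq3$. If the arrow $a$ ends at $v$, then the syzygy of $aA$ is the direct sum of the modules $a'A$, where $a'$ runs over the arrows starting at $v$ with $aa'\in I$. Call these arrows the successors of $a$. For $i\geq 1$, the $i$-th syzygy of $S$ is thus the direct sum of the modules $a_iA$, taken over all sequences $a_1,\dots,a_i$ in which $a_1$ starts at the vertex of $S$ and each further arrow is a successor of the previous one.

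By hypothesis there is such a sequence $a_1,\dots,a_{g-1}$ with $\Ext^1_A(a_{g-1}A,A)\neq0$, and no shorter sequence has this property. So $\Ext_A^1(a_iA,A)=0$ for $i\leq g-2$. Also the $a_i$ are pairwise distinct, since otherwise a segment could be cut out.

For $i\leq g-2$, the only successor of $a_i$ is $a_{i+1}$. Indeed, let $a_i$ end at $v$. The projection of the syzygy of $a_iA$ onto $a_{i+1}A\subseteq A$ extends to $e_vA$, so it is left multiplication by some $z\in Ae_v$. From $za_{i+1}=a_{i+1}$ we see that $e_v$ has coefficient $1$ in $z$. Then $za'\neq0$ for every arrow $a'$ starting at $v$, so there is no other successor.

Let $\ell(a)$ be the maximal length of a non-zero path beginning with the arrow $a$. Suppose that $i\neq j$ lie in $\{1,\dots,g-2\}$ and that $a_i$ and $a_j$ end at the same vertex. Then $a_ia_{j+1}\neq0$ and $a_ja_{i+1}\neq0$. As the relations are quadratic,
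\begin{equation}\label{cross}
\ell(a_i)>\ell(a_{j+1})\quad\text{and}\quad\ell(a_j)>\ell(a_{i+1}).
\end{equation}
Call $i\in\{1,\dots,g-2\}$ an ascent if $\ell(a_i)\leq\ell(a_{i+1})$. Adding the inequalities \eqref{cross} shows that $i$ and $j$ are not both ascents. So there are at most $n$ ascents, and the remaining indices form at most $n+1$ intervals. If $i<j$ lie in the same interval, then $\ell(a_{i+1})\geq\ell(a_j)$, so by \eqref{cross} the arrows $a_i$ and $a_j$ end at different vertices. Each interval therefore has at most $n$ elements, and $g-2\leq n+(n+1)n$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{mono}.}
For (1), apply Proposition \ref{walk} with $r=\lfloor(n+1)/2\rfloor$ and $b=n-r$. Then $r(b+1)=\lfloor(n+1)^2/4\rfloor$.

For (2), we may assume $M=(1-e)A$ as in section 2. A finite-dimensional monomial algebra has finite finitistic dimension \cite{GKK}. Since $\pd X_i=i$ for $i\leq g$, the number $g$ is finite. Lemma \ref{grade}, and Lemma \ref{bound} applied to $A^{\rm op}$, give $g\leq n^2+2n+2$. By Proposition \ref{count} there are $g+1\leq(n+1)^2+2$ complements.
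\hfill$\Box$

\begin{thebibliography}{CHU}

\bibitem[AI]{AI} T. Aihara and O. Iyama, \emph{Silting mutation in triangulated categories}, J. Lond. Math. Soc. 85 (2012), 633--668.

\bibitem[BS]{BS} A. B. Buan and \O. Solberg, \emph{Relative cotilting theory and almost complete cotilting modules}, in: Algebras and Modules II, CMS Conf. Proc. 24, Amer. Math. Soc., 1998, 77--92.

\bibitem[CM]{CM} A. Chan and R. Marczinzik, \emph{Upper bounds for dominant dimensions of gendo-symmetric algebras}, preprint, 2016.

\bibitem[C]{C} W. Chang, \emph{Tilting-completion for gentle algebras}, preprint, 2024.

\bibitem[CHU]{CHU} F. Coelho, D. Happel and L. Unger, \emph{Complements to partial tilting modules}, J. Algebra 170 (1994), 184--205.

\bibitem[GKK]{GKK} E. L. Green, E. Kirkman and J. Kuzmanovich, \emph{Finitistic dimensions of finite dimensional monomial algebras}, J. Algebra 136 (1991), 37--50.

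\bibitem[H]{H} D. Happel, \emph{Selforthogonal modules}, in: Abelian Groups and Modules (Padova, 1994), Kluwer, 1995, 257--276.

\bibitem[HU1]{HU1} D. Happel and L. Unger, \emph{Almost complete tilting modules}, Proc. Amer. Math. Soc. 107 (1989), 603--610.

\bibitem[HU2]{HU2} D. Happel and L. Unger, \emph{Complements and the generalized Nakayama conjecture}, in: Algebras and Modules II, CMS Conf. Proc. 24, Amer. Math. Soc., 1998, 293--310.

\bibitem[LS]{LS} S. Liu and R. Schulz, \emph{The existence of bounded infinite $D\mathrm{Tr}$-orbits}, Proc. Amer. Math. Soc. 122 (1994), 1003--1005.

\bibitem[Ma]{Ma} F. Mantese, \emph{Complements to projective almost complete tilting modules}, Comm. Algebra 33 (2005), 2921--2940.

\bibitem[Mi]{Mi} Y. Miyashita, \emph{Tilting modules of finite projective dimension}, Math. Z. 193 (1986), 113--146.

\bibitem[Mu]{Mu} B. J. M\"uller, \emph{The classification of algebras by dominant dimension}, Canad. J. Math. 20 (1968), 398--409.

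\bibitem[S]{S} R. Schulz, \emph{Boundedness and periodicity of modules over QF rings}, J. Algebra 101 (1986), 450--469.

\bibitem[Y]{Y} K. Yamagata, \emph{Frobenius algebras}, in: Handbook of Algebra, Vol. 1, North-Holland, 1996, 841--887.

\bibitem[Z]{Z} J. J. Zhang, \emph{Twisted graded algebras and equivalences of graded categories}, Proc. London Math. Soc. 72 (1996), 281--311.

\end{thebibliography}

\end{document}
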